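\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\rect}{\mathrm{rec}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Trop}{Trop}
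\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[A Poisson proof of the polytopal mirror theorem]{A Poisson proof of the polytopal mirror theorem for Grassmannian Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rietsch and Williams attached a superpotential to each Grassmannian Schubert variety $X_\lambda$, and proved that for every cluster seed its tropicalization cuts out the corresponding Newton-Okounkov body of $X_\lambda$. Their proof passes from one seed to the next by means of the theta basis of Gross, Hacking, Keel and Kontsevich. We give a proof which needs no canonical basis, scattering diagram or categorification. These are replaced by a short lemma on normal domains that are closed under a log-canonical Poisson bracket. The proof covers all seeds, and includes the description of the lattice points and the toric degeneration.
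\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One form of mirror symmetry predicts that the sections of an ample line bundle on a variety are counted by the lattice points of a polytope which can be read off from a mirror superpotential. For a Schubert variety $X_\lambda$ in a Grassmannian this prediction was made precise by Rietsch and Williams \cite{RW24}, extending their work \cite{RW19} on the Marsh-Rietsch superpotential \cite{MR}. Each cluster seed $G$ gives two convex sets. The \emph{Newton-Okounkov body} $\Delta^\lambda_G$ records the lowest terms of sections of the powers of the Pl\"ucker line bundle, expanded in the $\X$-cluster of $G$. The \emph{superpotential polytope} $\Gamma^\lambda_G$ is defined by tropicalizing a function $W^\lambda$, expanded in the $\A$-cluster of $G$.

For the \emph{rectangles seed} both sets are an order polytope, up to a unimodular change of coordinates. It is also formal that $\Gamma^\lambda_G$ changes by tropical mutation when $G$ is mutated. The difficulty is to show that $\Delta^\lambda_G$ does the same, since the lowest term of an individual section need not obey this rule. In \cite{RW24} this is overcome with the theta basis of \cite{GHKK}. To know that this basis exists and restricts to the spaces of sections, one needs green-to-red sequences \cite{FS}, an optimized seed for each frozen variable, and the twist automorphism \cite{MS}. The related results that we know of also go through a distinguished basis: theta functions in \cite{RW19,BCMN}, the upper global basis in the work of Fujita and Oya \cite{FO} on $\A$-cluster valuations, and generic cluster characters in the work of Jensen, King and Su \cite{JKS} on Grassmannians.

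In this paper we show that the Poisson bracket of the $\X$-cluster structure is enough to control the mutation of $\Delta_G^\lambda$.

\subsection{Main results}
We give a new proof of the first main theorem of \cite{RW24}.

\begin{mainthm}[Rietsch-Williams]\label{t:A}
Let $G$ be any seed for $X_\lambda$. Then $\Delta^\lambda_G=\Gamma^\lambda_G$. This set is a rational polytope, and its lattice points are the valuations $\val_G(P_\mu)$ of the Pl\"ucker coordinates, for $\mu\subseteq\lambda$. Moreover, $X_\lambda$ has a flat degeneration to the toric variety of the normal fan of $\Gamma_G^\lambda$.
\end{mainthm}

We obtain it from a statement about the space $L_r$ of sections of degree $r$. Call a Laurent polynomial \emph{pointed at $v$} if it equals $x^v$ times a polynomial in the mutable variables with constant term $1$.

\begin{mainthm}\label{t:B}
For every seed $G$ and every $r\ge0$, the space $L_r$ has a basis consisting of one element pointed at $v$ for each lattice point $v$ of $r\Gamma^\lambda_G$.
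\end{mainthm}

Theorem~\ref{t:B} also follows from the theta function argument; what is new is the proof. We degenerate the homogeneous coordinate ring along a weight vector which is generic in a rational hyperplane. The homogeneous elements of the resulting algebra are Laurent polynomials supported on lines. By induction this algebra is normal, and it inherits the Poisson bracket. In Lemma~\ref{l:key} we show that a single monomial in such an algebra forces a whole half-space of its graded pieces to be spanned by monomials. Applied on a hyperplane through the interior of the positive orthant, the lemma shows that the set of valuations does not depend on the term order. Applied on a facet of the orthant, once in each of two adjacent seeds, it produces the two linear pieces of tropical mutation.

Beyond the definitions of the two cluster structures and textbook algebra, we use standard monomials, the invariance of the Poisson bracket under mutation, and the Laurent phenomenon. Positivity of Laurent expansions enters because the definition of $\Gamma_G^\lambda$ requires it. These inputs are stated in Theorems~\ref{t:SMT} and~\ref{t:cluster}. No result of \cite{RW19} or \cite{RW24} is assumed.

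Several ideas are borrowed. The computation of the superpotential polytope, and the plan of starting at the rectangles seed and mutating, come from \cite{RW19,RW24}. Comparing two Newton-Okounkov bodies through a common degeneration with a torus action of complexity one is the viewpoint of Escobar and Harada and of Ilten \cite{EH}. That normality lifts from an initial algebra is due to Conca, Herzog and Valla \cite{CHV}, and the cone in Proposition~\ref{p:pointed} is modelled on a Gr\"obner cone \cite{Stu}. Checking regularity on a cluster chart and its neighbours goes back to \cite{BFZ}. Using a log-canonical bracket to separate the terms of a Laurent polynomial is familiar from the study of Poisson ideals, see for example \cite{Zwi}.

\medskip
The paper is organized as follows. Section~\ref{s:notation} fixes notation for Schubert varieties and their cluster structures, and Section~\ref{s:polytopes} introduces the two convex sets. Section~\ref{s:rect} treats the rectangles seed. In Section~\ref{s:geometry} we find the monomials that we need, and check that the homogeneous coordinate ring is closed under the bracket. Section~\ref{s:proof} contains the main lemma and the proofs of Theorems~\ref{t:A} and~\ref{t:B}.

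\section{Notation for Schubert varieties and their cluster structures}\label{s:notation}

In this section we recall the setting of \cite{RW24} and state the standard results that we use.

\subsection{Young diagrams and Pl\"ucker coordinates}
Fix a Young diagram $\lambda$ with $n-k$ rows, $k$ columns and $N$ boxes. We write $(i,j)$ for the box in row $i$ and column $j$, and $b\le b'$ if $b'$ is weakly southeast of $b$. The southeast border of a diagram $\mu\subseteq\lambda$ is a lattice path from the northeast to the southwest corner of the $(n-k)\times k$ rectangle. Number its steps $1,\dots,n$, and let $J_\mu$ be the set of south steps. Let $P_\mu$ be the Pl\"ucker coordinate on $Gr_{n-k}(\C^n)$ indexed by $J_\mu$. The Schubert variety $X_\lambda$ is the locus where all Pl\"ucker coordinates other than these vanish.

We normalize $P_\lambda=1$, so that the $P_\mu$ are functions on the Schubert cell $\Omega_\lambda=X_\lambda\setminus D$, where $D=\{P_\lambda=0\}$. For $b=(i,j)\in\lambda$, let $z_b$ be the Pl\"ucker coordinate obtained from $J_\lambda$ by replacing the step at the end of row $i$ with the step at the bottom of column $j$. Up to sign the $z_b$ are the free entries of a matrix in echelon form, so $\C[\Omega_\lambda]$ is the polynomial ring in the $z_b$. Let
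\[
L_r=H^0(X_\lambda,\mathcal O(rD))\subset\C(X_\lambda),\qquad R=\bigoplus_{r\ge0}s^rL_r\subset\C(X_\lambda)[s].
\]
The spaces $L_r$ increase with $r$, and their union is $\C[\Omega_\lambda]$.

\begin{theorem}[Standard monomials, see \cite{Mus,LB}]\label{t:SMT}
The space $L_r$ is spanned by the products $P_{\mu_1}\cdots P_{\mu_r}$ with $\mu_1\subseteq\dots\subseteq\mu_r\subseteq\lambda$. In particular $R$ is the homogeneous coordinate ring of $X_\lambda$.
\end{theorem}

\subsection{The rectangles seed}
A box $(i,j)\in\lambda$ is \emph{mutable} if $(i+1,j+1)\in\lambda$, and \emph{frozen} otherwise. Thus each of the $n-1$ diagonals of $\lambda$ has one frozen box, at its southeast end. The quiver of the \emph{rectangles seed} has the boxes of $\lambda$ as vertices, and has arrows
\[
(i,j)\to(i+1,j),\qquad (i,j)\to(i,j+1),\qquad (i+1,j+1)\to(i,j)
\]
whenever both ends lie in $\lambda$.

The $\A$-cluster variable at $(i,j)$ is the Pl\"ucker coordinate $p_{i\times j}$, indexed by the $i\times j$ rectangle, on the Schubert variety $\check X_\lambda$ in the dual Grassmannian \cite{SSW}. Here we normalize $p_\emptyset=1$, and put $p_{i\times j}=1$ if $ij=0$.

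The $\X$-cluster variables $x_b$ are the coordinates of the \emph{network chart} \cite{Pos,TW}, and they generate $\C(X_\lambda)$. The network has one vertex for each box, with edges directed west and south between adjacent boxes. It has a source at the east end of each row and a sink at the bottom of each column, labelled by the corresponding steps of the border of $\lambda$. The variable $x_b$ is attached to the face southeast of the vertex $b$. A \emph{flow to $J$} is a family of vertex-disjoint paths from the sources $J_\lambda\setminus J$ to the sinks $J\setminus J_\lambda$. The weight of a path is the product of the variables of the faces on its left. Equivalently, it is the product over the vertices $b$ of the path of
\[
t_b=x_{ij}\,x_{i+1,j+1}\,x_{i+2,j+2}\cdots,\qquad b=(i,j),
\]
where the product continues to the end of the diagonal. The chart is given by
\begin{equation}\label{e:flow}
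P_\mu=\sum_{F\text{ a flow to }J_\mu}\ \prod_{b\text{ a vertex of }F}t_b .
\end{equation}
For $v\in\R^\lambda$ put $\bar v_{ij}=v_{ij}-v_{i-1,j-1}$, where $v_{ij}=0$ if $ij=0$. The map $v\mapsto\bar v$ is unimodular, and $x^v=t^{\bar v}$ for $v\in\Z^\lambda$.

\subsection{Mutation}
A \emph{seed} $G$ is the result of applying to the rectangles seed any finite sequence of mutations at mutable boxes. Let $\eps_{bc}$ be the number of arrows $b\to c$ minus the number of arrows $c\to b$ in its quiver, and define a skew-symmetric form on $\R^\lambda$ by $\omega_G(e_b,e_c)=\eps_{bc}$. If $G'$ is the mutation of $G$ at $c$, its $\A$-cluster is obtained by replacing $p_c$ with $p'_c$, where $p_cp'_c=\prod_{b\to c}p_b+\prod_{c\to b}p_b$. Its $\X$-cluster is given by $x'_c=x_c^{-1}$ and, for $b\neq c$, by
\begin{equation}\label{e:Xmut}
x'_b=\begin{cases}x_b(1+x_c)^{\eps_{cb}}&\text{if }\eps_{cb}\ge0,\\ x_b(1+x_c^{-1})^{\eps_{cb}}&\text{if }\eps_{cb}\le0.\end{cases}
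\end{equation}
The \emph{tropical mutation} $\Psi_{G,G'}:\R^\lambda\to\R^\lambda$ changes only the coordinate $v_c$, replacing it with
\[
\min\Big(\sum_{b\to c}v_b,\ \sum_{c\to b}v_b\Big)-v_c .
\]
It preserves $\Z^\lambda$, commutes with positive dilations, and has inverse $\Psi_{G',G}$. The first sum minus the second equals $\omega_G(v,e_c)=-\omega_{G'}(v,e_c)$. Substituting \eqref{e:Xmut} into a monomial gives
\begin{equation}\label{e:monomial}
x^v=(x')^{v'}(1+x'_c)^{\omega_G(v,e_c)},\qquad\text{where }\ v'_c=\sum_{c\to b}v_b-v_c\ \text{ and }\ v'_b=v_b\text{ for }b\ne c.
\end{equation}
Note that $v'=\Psi_{G,G'}(v)$ whenever $\omega_G(v,e_c)\ge0$. For the rectangles seed and a mutable box $c=(i,j)$, listing the arrows at $c$ gives
\begin{equation}\label{e:omega}
\omega_\rect(v,e_c)=\bar v_{ij}+\bar v_{i+1,j+1}-\bar v_{i+1,j}-\bar v_{i,j+1}.
\end{equation}

\begin{remark}
Our quiver is oriented as in the figures of \cite[Section 3]{RW24}, which is the orientation matching the network chart. We omit the frozen vertex $\emptyset$, since $p_\emptyset=1$ and $x_\emptyset$ is not a coordinate of the chart. We keep arrows between frozen vertices and mutate them by the usual rule. They affect $\omega_G$, but not the cluster variables or the maps $\Psi_{G,G'}$.
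\end{remark}

The following facts hold for any quiver without loops or $2$-cycles.

\begin{theorem}\label{t:cluster}\leavevmode
\begin{enumerate}
\item \cite{FZ,LS} Every $\A$-cluster variable is a Laurent polynomial with positive coefficients in every $\A$-cluster.
\item \cite[Theorem 3.9]{GHK} If a rational function is a Laurent polynomial in the $\X$-cluster of one seed and in the $\X$-clusters of all adjacent seeds, then it is a Laurent polynomial in every $\X$-cluster.
\item \cite{GSV,FG} The Poisson bracket on the field of rational functions defined by
\[
\{x^u,x^v\}=\omega_G(u,v)\,x^{u+v}
\]
does not depend on the seed $G$.
\end{enumerate}
\end{theorem}

\section{The Newton-Okounkov body and the superpotential polytope}\label{s:polytopes}

In this section we define the two sides of Theorem~\ref{t:A} and work out the superpotential side.

\subsection{The Newton-Okounkov body}
A total order $\prec$ on $\Z^\lambda$ is \emph{admissible} if it is compatible with addition and $e_c\succ0$ for every mutable $c$. The lexicographic orders used in \cite{RW24} are admissible, and we will prove Theorem~\ref{t:A} for every admissible order.

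\begin{definition}
Fix a seed $G$ and an admissible order. The valuation $\val_G$ sends a nonzero Laurent polynomial in the $\X$-cluster of $G$ to its smallest exponent, and is extended to quotients by subtraction. For a subspace $V$ we write $\val_G(V)$ for $\val_G(V\setminus\{0\})$. The \emph{Newton-Okounkov body} $\Delta^\lambda_G$ is the closed convex hull of $\bigcup_{r\ge1}\frac1r\val_G(L_r)$.
\end{definition}

For a finite-dimensional space $V$ of Laurent polynomials, Gaussian elimination gives
\begin{equation}\label{e:count}
|\val_G(V)|=\dim V.
\end{equation}
In particular, if $V'\supseteq V$ is a space of Laurent polynomials with $\val_G(V')\subseteq\val_G(V)$, then $V'=V$.

\subsection{The superpotential polytope}
The superpotential of \cite{RW24} is $W^\lambda=\sum_{\ell=1}^dq_\ell W_\ell+\sum_{i=1}^{n-1}W'_i$. Here $d$ is the number of removable boxes of $\lambda$, and $W_\ell=p_{(i-1)\times(j-1)}/p_{i\times j}$ if the $\ell$th removable box is $(i,j)$. The functions $W'_1,\dots,W'_{n-1}$ are, in some order, the coordinate $p_{1\times1}$, the \emph{row terms}
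\[
\frac{p_{(m^i,1)}}{p_{i\times m}}\qquad\text{for }1\le i<n-k\text{ and }m=\lambda_{i+1},
\]
and the $k-1$ \emph{column terms} obtained by exchanging the roles of rows and columns. The partition $(m^i,1)$ is the $i\times m$ rectangle with one box added below it.

For a Laurent polynomial $f$ with positive coefficients, let $\Trop(f)(v)$ be the minimum of $u\cdot v$ over the exponents $u$ of $f$.

\begin{definition}
Expand each $W_\ell$ and $W'_i$ in the $\A$-cluster of $G$. The \emph{superpotential polytope} $\Gamma^\lambda_G\subset\R^\lambda$ is defined by the inequalities $\Trop(W_\ell)(v)+1\ge0$ and $\Trop(W'_i)(v)\ge0$, for all $\ell$ and $i$.
\end{definition}

The next proposition shows that this definition makes sense. We include the argument, which is that of \cite{RW24}.

\begin{proposition}\label{p:Gamma}
Each $W_\ell$ and $W'_i$ is a Laurent polynomial with positive coefficients in every $\A$-cluster. Each $\Gamma_G^\lambda$ is an $N$-dimensional rational polytope, $\Gamma^\lambda_{G'}=\Psi_{G,G'}(\Gamma^\lambda_G)$ for adjacent seeds, and
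\begin{equation}\label{e:order}
\Gamma^\lambda_\rect=\{v\mid 0\le\bar v_b\le\bar v_{b'}\le1\text{ for all }b\le b'\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $i<n-k$ and put $m=\lambda_{i+1}$ and $p^{(j)}=p_{(j^i,1)}$, so that $p^{(1)}=p_{(i+1)\times1}$. For $1\le j<m$ we have the three-term Pl\"ucker relation
\begin{equation}\label{e:three}
p_{i\times j}\,p^{(j+1)}=p_{i\times(j+1)}\,p^{(j)}+p_{(i+1)\times(j+1)}\,p_{(i-1)\times j}.
\end{equation}
Mutate the rectangles seed at $(i,1),\dots,(i,m-1)$ in turn. We claim that just before $(i,j)$ is mutated, its incoming arrows come from $(i-1,j)$ and $(i+1,j+1)$, and its outgoing arrows go to $(i,j+1)$ and to the vertex carrying $p^{(j)}$. (Ignore row $0$.) This holds for $j=1$. If it holds for $j$, then by \eqref{e:three} the mutation produces $p^{(j+1)}$. It is also the first mutation to affect the arrows at $(i,j+1)$: it cancels the arrows from there to $(i-1,j)$ and $(i+1,j+1)$, and reverses the arrow from $(i,j)$. This gives the claim for $j+1$.

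So $p^{(m)}$ is a cluster variable, and the same argument applies to columns. Thus every $W_\ell$ and $W_i'$ is a cluster variable divided by a frozen variable or by $1$, and Theorem~\ref{t:cluster}(1) gives the first assertion.

Put $y_{ij}=p_{i\times j}/p_{(i-1)\times(j-1)}$, so that $\Trop(y_{ij})(v)=\bar v_{ij}$. Dividing \eqref{e:three} by $p_{i\times j}\,p_{i\times(j+1)}$ and summing over $j$ shows that the row term is $\sum_{j=1}^my_{i+1,j}/y_{ij}$. Hence the inequalities from the row and column terms say that $\bar v$ is weakly increasing. The others say that $\bar v_{11}\ge0$ and that $\bar v_b\le1$ for each removable box $b$. This proves \eqref{e:order}.

If $f$ has positive coefficients, then $\Trop(f)(v)$ is the order of vanishing of $f$ as $\tau\to0^+$ when each $p_b$ is a positive function of $\tau$ of order $v_b$. The variables of $G'$ then have orders $\Psi_{G,G'}(v)$. Therefore $\Gamma^\lambda_{G'}=\Psi_{G,G'}(\Gamma^\lambda_G)$. Finally, $\Gamma_G^\lambda$ is a rational polyhedron by definition. It is compact with nonempty interior, being the image of \eqref{e:order} under a homeomorphism of $\R^\lambda$.
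\end{proof}

\begin{definition}
Let $S_G=\{(r,v)\in\Z_{\ge0}\times\Z^\lambda\mid v\in r\Gamma_G^\lambda\}$. This semigroup is finitely generated, by Gordan's lemma. We say that an admissible order is \emph{good for $G$} if the associated valuation satisfies
\[
\val_G(L_r)=r\Gamma^\lambda_G\cap\Z^\lambda\qquad\text{for all }r\ge0.
\]
\end{definition}

Our goal is to show that every admissible order is good for every seed.

\section{The rectangles seed and the order polytope}\label{s:rect}

By \eqref{e:order}, in the coordinates $\bar v$ the polytope $\Gamma^\lambda_\rect$ is the order polytope \cite{Sta} of the poset of boxes of $\lambda$. In this section we match the lattice points of its dilations with standard monomials.

\begin{lemma}\label{l:flows}
On each diagonal, every flow to $J_\mu$ has as many vertices as $\lambda/\mu$ has boxes. For every admissible order, the lowest term of \eqref{e:flow} is $\prod_{b\in\lambda/\mu}t_b$, up to a positive coefficient.
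\end{lemma}

\begin{proof}
Number the diagonals $1,\dots,n-1$ from northeast to southwest. A path from source $\alpha$ to sink $\beta$ visits the diagonals $\alpha,\dots,\beta-1$, once each. So a flow to $J$ has
\[
|J_\lambda\cap\{1,\dots,\delta\}|-|J\cap\{1,\dots,\delta\}|
\]
vertices on diagonal $\delta$, and these numbers determine $J$. Removing a box on diagonal $\delta$ from a Young diagram replaces the south step $\delta$ with $\delta+1$. The first assertion follows.

In a connected component of $\lambda/\mu$, the northwesternmost boxes of the diagonals form a path from the end of a row of $\lambda$ to the bottom of a column. Removing them leaves a smaller skew shape $\lambda/\mu'$. By induction there is a flow with vertex set $\lambda/\mu$, and by the count above it is a flow to $J_\mu$. The exponent of $x_b$ in the weight of any flow is the number of its vertices on the diagonal of $b$ that are weakly northwest of $b$. Our flow occupies the southeast end of each diagonal, so it minimizes all of these exponents at once. The frozen exponents are the same for all flows to $J_\mu$, so its weight is lowest for every admissible order.
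\end{proof}

\begin{proposition}\label{p:rect}
Every admissible order is good for the rectangles seed.
\end{proposition}

\begin{proof}
By \eqref{e:order}, the lattice points $v$ of $r\Gamma_\rect^\lambda$ correspond bijectively to the chains $\mu_1\subseteq\dots\subseteq\mu_r\subseteq\lambda$, via $\mu_j=\{b\mid\bar v_b<j\}$. Then $\bar v$ is the sum of the indicator vectors of the shapes $\lambda/\mu_j$, so $v=\val_\rect(P_{\mu_1}\cdots P_{\mu_r})$ by Lemma~\ref{l:flows}. By Theorem~\ref{t:SMT} and \eqref{e:count}, there are no other valuations.
\end{proof}

\section{Geometry of the Schubert cell and its Poisson bracket}\label{s:geometry}

In this section we show that the torus $\T_G=\Spec\C[x_b^{\pm1}]$ of each seed is an open subset of the affine space $\Omega_\lambda$. The two properties of $R$ that we need, Propositions~\ref{p:monomials} and~\ref{p:Poisson}, are then read off from the complement of $\T_G$.

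\subsection{Cluster tori in the Schubert cell}

\begin{lemma}\label{l:Laurent}
Each $P_\mu$ is a Laurent polynomial in every $\X$-cluster. It is homogeneous in each frozen variable $x_b$, of degree equal to the number of boxes of $\lambda/\mu$ on the diagonal of $b$.
\end{lemma}

\begin{proof}
Let $c=(i,j)$ be mutable and let $x^v$ be the weight of a flow, so that $\bar v$ is the indicator vector of its vertex set. A path through $(i,j+1)$ continues to one of $(i,j)$ and $(i+1,j+1)$, and a path through $(i+1,j)$ arrives from one of them. By \eqref{e:omega}, we therefore have $\omega_\rect(v,e_c)\ge0$ unless the flow visits $(i,j+1)$, $(i+1,j)$ and exactly one of the other two boxes, in which case $\omega_\rect(v,e_c)=-1$. Rerouting through the unused box pairs up these exceptional flows. Since $t_{ij}/t_{i+1,j+1}=x_c$, each pair contributes a term $x^v(1+x_c)$ to $P_\mu$.

By \eqref{e:monomial}, $P_\mu$ is thus a Laurent polynomial after mutation at $c$, and Theorem~\ref{t:cluster}(2) applies. The second assertion holds for the rectangles seed by Lemma~\ref{l:flows}, and is preserved by \eqref{e:monomial}.
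\end{proof}

In the rectangles seed, let $h_b$ be the product of the $t_{b'}$ over the hook of $b$, that is, over $b$ and the boxes due east or due south of it. By triangularity the $h_b$ form a basis of the group of Laurent monomials. Let $\overline\T\supset\T_\rect$ be the copy of $\C^{n-1}\times(\C^*)^{N-n+1}$ with coordinates $h_b$, in which $h_b$ may vanish when $b$ lies in the first row or column.

\begin{lemma}\label{l:open}
The functions $z_b$ define open embeddings of $\overline\T$ and of every $\T_G$ into $\Omega_\lambda$.
\end{lemma}

\begin{proof}
A path which turns successively at $b_1,b_2,\dots,b_{2m+1}$ has weight $h_{b_1}h_{b_2}^{-1}h_{b_3}\cdots h_{b_{2m+1}}$. At $b_2,b_4,\dots$ it turns from south to west, so these boxes are not in the first row or column. Hence $z_b$ is regular on $\overline\T$, and equals $h_b$ plus a function of the $h_{b'}$ with $b'>b$. It is regular on $\T_G$ by Lemma~\ref{l:Laurent}. So all of our maps are birational morphisms, and
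\begin{equation}\label{e:Jac}
\bigwedge_b dz_b=\bigwedge_b dh_b=\pm H\bigwedge_b\frac{dx_b}{x_b},\qquad\text{where }H=\prod_bh_b=\prod_{(i,j)\in\lambda}t_{ij}^{\,i+j-1}.
\end{equation}
By \eqref{e:omega}, $H$ Poisson commutes with the field generated by the mutable $x_c$, and this field is the same for all seeds. A monomial $x^v$ commutes with $x_c$ exactly when $\omega_G(v,e_c)=0$, so \eqref{e:monomial} shows inductively that $H$ is a Laurent monomial in every seed. By \eqref{e:Xmut}, mutation changes $\bigwedge dx_b/x_b$ only by a sign. Hence the form \eqref{e:Jac} vanishes nowhere on $\overline\T$ or on $\T_G$, and our maps are \'etale. By Zariski's main theorem they are open embeddings.
\end{proof}

\subsection{Regular monomials and the Poisson bracket}

\begin{proposition}\label{p:monomials}
For every seed $G$ there is a basis $(a_b)_{b\in\lambda}$ of $\Z^\lambda$ such that each $x^{a_b}$ lies in $\C[\Omega_\lambda]$, and $\omega_G(a_c,e_{c'})=\delta_{cc'}$ for all mutable $c$ and $c'$.
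\end{proposition}

\begin{proof}
Since $\T_G$ is affine, its complement in the affine space $\Omega_\lambda$ is a hypersurface. By unique factorization, the equations of the components form a basis for the units of $\C[\T_G]$ modulo constants. So there are $N$ components, and their equations are monomials $x^{a_b}$ whose exponents form a basis of $\Z^\lambda$.

Let $G'$ be the mutation of $G$ at $c$, and let $E_c\subset\Omega_\lambda$ be the closure of the divisor $\{x'_c=-1\}\subset\T_{G'}$. By \eqref{e:monomial},
\begin{equation}\label{e:ord}
\ord_{E_c}(x^v)=\omega_G(v,e_c).
\end{equation}
The vertex $c$ is not isolated in the quiver of $G$, because it is not isolated in the rectangles quiver and an isolated vertex stays isolated under mutation. So some monomial has a zero along $E_c$, and $E_c$ is a component of $\Omega_\lambda\setminus\T_G$. These components are distinct. Indeed $x_c=-1$ on $E_c$, whereas \eqref{e:Xmut} shows that $x_c$ is zero, infinite or nonconstant on $E_{c'}$ for $c'\ne c$. Label the components so that $x^{a_c}$ is the equation of $E_c$. Then \eqref{e:ord} gives the result.
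\end{proof}

\begin{proposition}\label{p:Poisson}
We have $\{L_r,L_{r'}\}\subseteq L_{r+r'}$ for all $r,r'\geq 0$.
\end{proposition}

\begin{proof}
We work in the rectangles seed. The $n-1$ divisors $\{h_b=0\}$ of $\overline\T$ give components of $\Omega_\lambda\setminus\T_\rect$. They differ from the $N-n+1$ components $E_c$, since $x_c$ is a nontrivial monomial in the coordinates of $\overline\T$ and so is not identically $-1$ on any of them. This accounts for all $N$ components. Hence $\overline\T$ and the tori adjacent to $\T_\rect$ cover $\Omega_\lambda$ outside codimension two. The coordinate ring of each of these charts is spanned by monomials in an $\X$-cluster, so is closed under the bracket. Therefore $\C[\Omega_\lambda]$ is closed under the bracket.

Let $M_r\subset\C[\Omega_\lambda]$ consist of the functions all of whose exponents $v$ satisfy $\bar v_b\le r$ for every $b$. Then $\{M_r,M_{r'}\}\subseteq M_{r+r'}$, and $L_r\subseteq M_r$ by \eqref{e:flow}. A nonzero $f\in M_r$ lies in some $L_m$, so $v=\val_\rect(f)$ lies in $m\Gamma^\lambda_\rect$ by Proposition~\ref{p:rect}. As $\bar v_b\le r$ for all $b$, it follows from \eqref{e:order} that $v\in r\Gamma_\rect^\lambda\cap\Z^\lambda=\val_\rect(L_r)$. By \eqref{e:count}, $M_r=L_r$.
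\end{proof}

\section{The proof that $\Delta_G^\lambda=\Gamma_G^\lambda$ for arbitrary seeds}\label{s:proof}

In this section we prove Theorems~\ref{t:A} and~\ref{t:B}. Given a seed $G$, write $\bx^m=s^rx^v$ for $m=(r,v)$ in the lattice $\Lambda=\Z\times\Z^\lambda$, and identify $\Z^\lambda$ with $\{0\}\times\Z^\lambda$. We extend $\omega=\omega_G$ to $\Lambda$ by ignoring the first coordinate. This extends the bracket to the field $K=\C(X_\lambda)(s)$, in a way that does not depend on $G$.

\subsection{Normal Poisson algebras and monomials}
The following lemma takes the place of the theta basis.

\begin{lemma}\label{l:key}
Let $A\subset K$ be a normal noetherian $\C$-subalgebra with fraction field $K$ which is closed under the bracket. Let $m,\xi,a\in\Lambda$ satisfy
\[
\omega(a,\xi)\ne0\qquad\text{and}\qquad\omega(a,\xi)\,\omega(m,\xi)\ge0 .
\]
If $A$ contains $\bx^a$ and a Laurent polynomial $f=\sum_j\gamma_j\bx^{m+j\xi}$, then $A$ contains every term of $f$.
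\end{lemma}

\begin{proof}
The ring $A$ is the intersection of its localizations $O$ at height one primes, so it suffices to show that the terms of $f$ lie in each $O$. The ring $O$ is a discrete valuation ring, and it is closed under the bracket by the Leibniz rule. Let $\ell:\Lambda\to\Z$ be the linear function $\ell(u)=\ord_O(\bx^u)$.

Suppose first that some $u\in\Lambda$ has $\ell(u)=0$ and $\omega(u,\xi)\ne0$. Then $\bx^u$ is a unit of $O$, so the operator $\bx^{-u}\{\bx^u,\,\cdot\,\}$ preserves $O$. The terms of $f$ are eigenvectors of this operator, with the distinct eigenvalues $\omega(u,m)+j\,\omega(u,\xi)$. Hence each of them lies in $O$.

Otherwise $\omega(\,\cdot\,,\xi)=\kappa\ell$ for some $\kappa\in\Q$. Since $\ell(a)\ge0$ and $\omega(a,\xi)\neq0$, the number $\kappa$ is nonzero and has the sign of $\omega(a,\xi)$. Then $\ell(m+j\xi)=\omega(m,\xi)/\kappa\ge0$ for all $j$, and again each term lies in $O$.
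\end{proof}

\subsection{Initial algebras}
For $w\in\R^\lambda$ and a nonzero Laurent polynomial $f$, let $\ini_w(f)$ be the sum of the terms of $f$ whose exponent $v$ minimizes $w\cdot v$. Let $\ini_w(L_r)$ be the span of the $\ini_w(f)$ for $0\neq f\in L_r$, and let $\ini_w(R)=\bigoplus_rs^r\ini_w(L_r)$. This is a subalgebra of $K$.

\begin{definition}
We call $w\in\R^\lambda$ a \emph{wall weight with direction $\xi$} if $\{v\in\Z^\lambda\mid w\cdot v=0\}=\Z\xi$ and $\xi\ne0$. In this case $\prec_{w,\xi}$ is the total order on $\Z^\lambda$ in which $v\succ0$ if either $w\cdot v>0$ or $v$ is a positive multiple of $\xi$.
\end{definition}

For this order, $f$ and $\ini_w(f)$ have the same lowest term. Moreover, a nonzero sum of initial forms of the same weight is again an initial form. It follows that
\begin{equation}\label{e:initial}
\val_G(\ini_w(L_r))=\val_G(L_r).
\end{equation}

\begin{lemma}\label{l:normal}
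Let $w$ be a wall weight with direction $\xi$, and suppose that $\prec_{w,\xi}$ is good for $G$. Then $A=\ini_w(R)$ is finitely generated, normal and closed under the bracket, and its fraction field is $K$.
\end{lemma}

\begin{proof}
The bracket $\{\ini_wf,\ini_wg\}$ is either zero or equal to $\ini_w\{f,g\}$, so $A$ is closed under the bracket by Proposition~\ref{p:Poisson}. Every monomial in $R$ lies in $A$. This applies to $s$, and to the monomials $s^rx^{a_b}$ of Proposition~\ref{p:monomials} for large $r$, so the fraction field is $K$.

By \eqref{e:initial}, the lowest exponents of the elements of $A$ that are homogeneous in $s$ form the semigroup $S_G$. Choose finitely many such elements whose lowest exponents generate $S_G$. By \eqref{e:count} they generate $A$.

The normalization of $A$ is a subalgebra of $\C[s,x_b^{\pm1}]$ graded by the degree in $s$. Let $f$ be a nonzero homogeneous element of it, with lowest exponent $m\in\Lambda$. As $A[f]$ is a finite $A$-module, there is a nonzero $g\in A$ with $gf^j\in A$ for all $j\geq 0$, and we may take $g$ to be homogeneous. If $m_0$ is its lowest exponent, then $m_0+jm\in S_G$ for all $j$. Dividing by $j$ and letting $j\to\infty$ shows that $m$ lies in the cone over $\{1\}\times\Gamma^\lambda_G$, so $m\in S_G$. By \eqref{e:count}, the normalization equals $A$.
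\end{proof}

\subsection{Changing the order}

\begin{proposition}\label{p:pointed}
Suppose that one admissible order is good for $G$. Then for each $(r,v)\in S_G$ the space $L_r$ contains an element pointed at $v$, and every admissible order is good for $G$.
\end{proposition}

\begin{proof}
Let $\prec$ be the good order. Taking the coefficients at the lattice points of $r\Gamma_G^\lambda$ is injective on $L_r$, and hence bijective by \eqref{e:count}. So for $(r,v)\in S_G$ there is a unique element
\begin{equation}\label{e:reduced}
f_{r,v}=x^v+(\text{terms with exponents outside }r\Gamma_G^\lambda)\ \in L_r,
\end{equation}
and its lowest exponent is $v$. By Lemma~\ref{l:Laurent}, $L_r$ is graded by the degrees in the frozen variables. By uniqueness, $f_{r,v}$ is homogeneous for this grading.

Fix a finite generating set $B$ of $S_G$. Let $U$ be the finite set of nonzero differences $u-v$, where $(r,v)\in B$ and $u$ is an exponent of $f_{r,v}$. The vectors in $U$ are $\succ0$ and are supported on mutable boxes.

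\medskip
\noindent\emph{Claim.} No vector in $U$ has a negative entry.

\medskip
Suppose otherwise, and consider the cones
\[
C_0=\{w\in\R^\lambda\mid w_c\ge0\text{ for all mutable }c\},\qquad C=\{w\in C_0\mid w\cdot\eta\ge0\text{ for all }\eta\in U\}.
\]
The vectors $e_c$ and $\eta$ are all $\succ0$, so no nontrivial nonnegative integer combination of them vanishes. By Farkas' lemma, $C$ is full-dimensional. By assumption $C\ne C_0$, so $C$ has a facet whose normal is a vector $\eta_0\in U$ not proportional to any $e_c$. Write $\eta_0$ as a positive multiple of a primitive vector $\xi$. Choose $w$ on this facet, avoiding the countably many hyperplanes $u^\perp$ with $u\in\Z^\lambda\setminus\Z\xi$. Then $w$ is a wall weight with direction $\xi$, and $w_c>0$ for every mutable $c$.

Each $\eta\in U$ is positive for $\prec_{w,\xi}$. Indeed, if $w\cdot\eta=0$ then $\eta$ is a multiple of $\xi$, and the multiple is positive because $\eta\succ0$ and $\xi\succ0$. So for $(r,v)\in B$ the lowest exponent of $f_{r,v}$ with respect to $\prec_{w,\xi}$ is still $v$. Taking products and using \eqref{e:count}, we see that $\prec_{w,\xi}$ is good for $G$. Thus Lemma~\ref{l:normal} applies to $A=\ini_w(R)$.

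Write $\eta_0=u-v$, where $(r,v)\in B$ and $u$ is an exponent of $f_{r,v}$. Then $x^u$ occurs in $\ini_w(f_{r,v})$, all of whose exponents lie in $v+\Z\xi$. The vector $\xi$ is supported on mutable boxes and $w\cdot\xi=0$, so $\xi$ has entries of both signs. Hence there is a mutable $c$ with $\xi_c\ne0$ and $\xi_c\,\omega(v,\xi)\ge0$. By Proposition~\ref{p:monomials}, $A$ contains a monomial $s^{r'}x^{a_c}$, and $\omega(a_c,\xi)=\xi_c$. Lemma~\ref{l:key} now gives $s^rx^u\in A$. By \eqref{e:initial} we get $u\in r\Gamma_G^\lambda$, contradicting \eqref{e:reduced}. This proves the claim.

\medskip
The claim says that $f_{r,v}$ is pointed at $v$ for each $(r,v)\in B$. Products of these give pointed elements for all of $S_G$. An element pointed at $v$ has lowest exponent $v$ for every admissible order, so every admissible order is good by \eqref{e:count}.
\end{proof}

\subsection{Changing the seed}

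\begin{proposition}\label{p:mutation}
Let $G'$ be the mutation of $G$ at $c$. If every admissible order is good for $G$, then some admissible order is good for $G'$.
\end{proposition}

\begin{proof}
Choose $w$ with $w_c=0$ and with the other entries positive and linearly independent over $\Q$. This is a wall weight with direction $e_c$. We use the admissible order $\prec_{w,e_c}$ in both seeds.

The Laurent polynomial rings of $G$ and $G'$ both lie in $\C(x_c)[x_b^{\pm1}\mid b\ne c]$. By \eqref{e:Xmut}, grading this ring by the degrees in the $x_b$ with $b\neq c$ is the same as grading it by the degrees in the $x'_b$. So the subalgebra $A=\ini_w(R)$ of $K$ is the same for both seeds. By Lemma~\ref{l:normal}, applied in $G$, it is normal, noetherian and closed under the bracket, with fraction field $K$. By Proposition~\ref{p:monomials}, in each of the two seeds it contains a monomial whose exponent pairs to $1$ with $e_c$.

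Let $V$ be a graded piece of $\ini_w(L_r)$. The exponents $v$ occurring in $V$, in either seed, differ only in the coordinate $c$. So the integer $\sigma=\omega_G(v,e_c)=-\omega_{G'}(v,e_c)$ depends only on $V$.

If $\sigma\ge0$, then Lemma~\ref{l:key}, applied in $G$ with $\xi=e_c$, shows that $V$ has a basis of monomials $x^v$. By \eqref{e:monomial},
\[
x^v=(x')^{\Psi_{G,G'}(v)}(1+x'_c)^{\sigma},
\]
so $\val_{G'}(x^v)=\Psi_{G,G'}(v)$. These values are distinct, and therefore
\begin{equation}\label{e:piece}
\val_{G'}(V)=\Psi_{G,G'}(\val_G(V)).
\end{equation}
If $\sigma\le0$, the same argument with the two seeds exchanged gives $\val_G(V)=\Psi_{G',G}(\val_{G'}(V))$, which is again \eqref{e:piece}. Take the union over all $V$. By \eqref{e:initial} and Proposition~\ref{p:Gamma},
\[
\val_{G'}(L_r)=\Psi_{G,G'}(r\Gamma^\lambda_G\cap\Z^\lambda)=r\Gamma^\lambda_{G'}\cap\Z^\lambda.\qedhere
\]
\end{proof}

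\begin{example}
Let $\lambda=(2,2)$, so that $X_\lambda=Gr_2(\C^4)$ and $c=(1,1)$ is the only mutable box. Here $\ini_w(R)=R$ and $\omega_\rect(v,e_c)=v_{22}-v_{12}-v_{21}$. Four of the Pl\"ucker coordinates have $\sigma=0$ and are monomials in both seeds. The other two are
\[
P_{(2,1)}=x_{22}=x'_{22}(1+x'_{11}),\qquad P_{(1)}=x_{12}x_{21}x_{22}(1+x_{11})=x'_{11}x'_{12}x'_{21}x'_{22},
\]
with $\sigma=1$ and $\sigma=-1$, respectively. The second shows that the sign condition in Lemma~\ref{l:key} is needed.
\end{example}

\subsection{The proofs of Theorems~\ref{t:A} and~\ref{t:B}}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Propositions~\ref{p:rect}, \ref{p:mutation} and~\ref{p:pointed}, and induction on the number of mutations, every admissible order is good for every seed. The pointed elements of $L_r$ given by Proposition~\ref{p:pointed} have distinct valuations, and they form a basis by \eqref{e:count}.
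\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We have shown that $\val_G(L_r)=r\Gamma_G^\lambda\cap\Z^\lambda$ for all $r$. So $\bigcup_r\frac1r\val_G(L_r)$ is the set of rational points of the rational polytope $\Gamma^\lambda_G$, and $\Delta^\lambda_G=\Gamma^\lambda_G$.

The lattice points of this polytope form the set $\val_G(L_1)$. By Lemma~\ref{l:Laurent}, the frozen coordinates of $\val_G(P_\mu)$ determine $\mu$. Thus the $P_\mu$ span $L_1$ and have distinct valuations, so $\val_G(L_1)=\{\val_G(P_\mu)\mid\mu\subseteq\lambda\}$.

The degeneration is the usual Rees construction, compare \cite{And}. Choose the pointed elements to be products of finitely many of them, as in Proposition~\ref{p:pointed}. This gives a basis $g_m=\bx^m(1+\cdots)$ of $R$, indexed by $m=(r,v)\in S_G$. Put $|m|=\sum_bv_b$. Comparing the terms of lowest total degree in the $x_b$ shows that $g_mg_{m'}-g_{m+m'}$ is a linear combination of elements $g_{m''}$ with $|m''|>|m+m'|$. Therefore the elements
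\[
\tau^{-|m|}g_m(s,\tau x),\qquad m\in S_G,
\]
form a $\C[\tau]$-basis of a finitely generated graded $\C[\tau]$-algebra $\mathcal R$. Its fibre at any $\tau\ne0$ is isomorphic to $R$, and its fibre at $\tau=0$ is $\C[S_G]$. So $\Proj\mathcal R\to\Spec\C[\tau]$ is a flat family with general fibre $X_\lambda$ and special fibre $\Proj\C[S_G]$, which is the toric variety of the normal fan of $\Gamma^\lambda_G$.
\end{proof}

\end{document}
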